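\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Y}{Y_{\bullet}}

\numberwithin{equation}{section}

\title{K-stability of index two hypersurfaces via tangent flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
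We give a short proof of the theorem of Abban and Zhuang that smooth Fano hypersurfaces of index two and degree at least three are uniformly K-stable. One local inequality, a consequence of the restriction theorem for multiplier ideals, handles all dimensions and all centers at once. It also gives an explicit lower bound for the stability threshold, which is sharp for cubic threefolds.
\end{abstract}

\maketitle

\section{Introduction}

K-stability is the algebraic condition that governs K\"ahler--Einstein metrics on Fano manifolds. By \cite{FO,BJ}, a Fano manifold $X$ is uniformly K-stable exactly when its stability threshold $\delta(X)$ is greater than one. Smooth Fano hypersurfaces of degree at least three are expected to have this property. The case of index one is due to Fujita \cite{Fuj19}, and that of cubic threefolds to Y.~Liu and C.~Xu \cite{LX19}. Abban and Zhuang \cite[Theorem 1.1]{AZ22} settled the case of index two. The aim of this note is to give a simpler proof of their theorem, in the following quantitative form.

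\begin{thm}[=Theorem \ref{thm:index two}] \label{main:index two}
Every smooth hypersurface $X\subseteq\bP^{n+1}$ of degree $n\ge 3$ is uniformly K-stable. In fact, $\delta(X)\ge\frac65$ if $n=3$, and $\delta(X)\ge\frac{n+1}{n}$ if $n\ge4$.
\end{thm}

This is the case $d=n$ of an estimate that holds in every degree.

\begin{thm}[=Theorem \ref{thm:bound}] \label{main:bound}
Let $X\subseteq\bP^{n+1}$ be a smooth hypersurface of dimension $n\ge2$ and degree $d\ge2$, with hyperplane class $H$. Then
\[
\delta(H)\ge\frac{n+1}{\max\left\{\frac d2,\ 2-\frac1d,\ \frac{n+d-1}{n}\right\}}.
\]
\end{thm}

The proof in \cite[\S4.5]{AZ22} has four parts. Valuations with a positive-dimensional center are controlled by an adjunction theory for multi-graded linear series. Valuations centered at a point are then treated by Nadel vanishing, and the blowup of a point needs its own estimate. Finally, cubic threefolds require a different argument, based on the local stability thresholds of cubic surfaces and of generalized Eckardt points. Later work has reached hypersurfaces of higher index: see \cite{AZ23} for index $r\ge3$ and $n\ge r^3$, and the recent preprint of K.~Liu and H.~Xu \cite{LX26}, whose range includes all Fano hypersurfaces with $d\ge3$ and $n\le2d$. The outline in \cite[Chapter 1]{LX26} again estimates points and positive-dimensional centers separately.

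Here the four parts are replaced by Proposition \ref{prop:local} and the barycenters of two polytopes. Apart from textbook facts, we use only the criterion $\delta(X)>1$ and the local vanishing theorem for multiplier ideals.

\subsection{Overview of the proof}

Let $E$ be a divisor over $X$, and take a flag of smooth subvarieties ending at a point $x$ of its center. If an effective $\bQ$-divisor $D$ has successive vanishing orders $a_1,\dots,a_n$ along the flag, then inversion of adjunction gives $\ord_E(D)\le A_X(E)\max_i a_i$. For a flag of linear sections and a basis type divisor of $H$ adapted to it, these orders are asymptotically $\frac1{n+1}(1,\dots,1,d)$. This yields only $\delta(H)\ge\frac{n+1}{d}$, whereas for $d=n$ we need $\delta(H)>2$.

The loss comes from the last order. We attach to $E$ a tangent direction at $x$, and show that if the curve in the flag has this direction, then
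\begin{equation}\label{eq:intro}
\ord_E(D)\le A_X(E)\cdot\max\left\{a_1,\dots,a_{n-1},\ \frac{a_n}{2},\ \frac{a_1+\dots+a_n}{n}\right\}.
\end{equation}
The center of $E$ may have any dimension. On a smooth hypersurface, every tangent vector is tangent to a smooth plane section or to a line contained in $X$. Applying \eqref{eq:intro} to the two resulting flags gives Theorem \ref{main:bound}.

Several ideas are borrowed. Bases compatible with both a valuation and a flag, and the two kinds of flags, come from \cite{AZ22}. There a factor of two is gained by passing the curve through two distinct points of the center, a device developed further by Hu \cite{Hu}; our tangent direction is its infinitesimal version. Testing a valuation on a multiplier ideal that contains $\fm_x$ is an argument of Zhuang \cite{Zhu}, used in \cite[\S4.5]{AZ22} together with Nadel vanishing. The relation between stability thresholds and barycenters of Okounkov bodies appears in \cite[\S11]{Fuj23}, and is applied in \cite{CFST,Hu}. The new step is \eqref{eq:intro}.

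\subsection{Structure of the paper}

Section \ref{sec:prelim} recalls the definitions and proves two standard lemmas. Inequality \eqref{eq:intro} is established in Section \ref{sec:local} and applied to hypersurfaces in Section \ref{sec:hyp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

The ground field is $\bC$. Varieties are irreducible and points are closed. If $E$ is a prime divisor over a smooth variety $X$, then $C_X(E)$ denotes its center and $A_X(E)$ its log discrepancy. For a nonzero section $s$ of a line bundle, $\ord_E(s)$ is the order along $E$ of the divisor $\{s=0\}$. For $a\in\bR^n_{\ge0}$ we put
\[
|a|=a_1+\dots+a_n,\qquad \|a\|=\max\left\{a_1,\dots,a_{n-1},\frac{a_n}{2},\frac{|a|}{n}\right\}.
\]
The function $\|\cdot\|$ is continuous, and nondecreasing in each coordinate.

\subsection{K-stability and stability thresholds}

Let $L$ be an ample line bundle on a smooth projective variety $X$, and let $N_m=h^0(X,mL)$. An \emph{$m$-basis type divisor} of $L$ is a $\bQ$-divisor
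\[
D=\frac{1}{mN_m}\sum_{j=1}^{N_m}\{s_j=0\},
\]
where $s_1,\dots,s_{N_m}$ is a basis of $H^0(X,mL)$. Following \cite{FO}, set
\[
\delta_m(L)=\inf_D\lct(X;D)=\inf_{D,E}\frac{A_X(E)}{\ord_E(D)},
\]
where $D$ ranges over the $m$-basis type divisors and $E$ over the prime divisors over $X$.

\begin{thm}[{\cite{FO}, \cite[Theorems A and B]{BJ}}]\label{thm:criterion}
The limit $\delta(L)=\lim_{m\to\infty}\delta_m(L)$ exists. A Fano manifold $X$ is uniformly K-stable if and only if $\delta(X):=\delta(-K_X)>1$.
\end{thm}

Since $\delta_m(kL)=\frac1k\delta_{km}(L)$, we have $\delta(kL)=\frac1k\delta(L)$ for every positive integer $k$.

\subsection{Flags and compatible bases}

By a \emph{flag} on a smooth $n$-dimensional variety $X$ we mean a chain
\[
\Y\colon\quad X=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_n=\{x\}
\]
of smooth closed subvarieties with $\dim Y_i=n-i$. Given an effective $\bQ$-divisor $D=D_0$ on $X$, define numbers $a_i$ and effective $\bQ$-divisors $D_i$ on $Y_i$ recursively by
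\begin{equation}\label{eq:recursion}
D_{i-1}=a_iY_i+G_i,\qquad Y_i\not\subseteq\Supp G_i,\qquad D_i=G_i|_{Y_i}.
\end{equation}
As in \cite{LM}, put $\nu(D)=(a_1,\dots,a_n)$. This vector is additive in $D$. For a nonzero section $s$ of a line bundle, write $\nu(s)=\nu(\{s=0\})$.

Choose local coordinates $z_1,\dots,z_n$ at $x$ in which $Y_i=\{z_1=\dots=z_i=0\}$. Then $\nu(s)$ is the lexicographically smallest exponent in the Taylor series of $s$, in any local trivialization. In particular, sections with distinct values of $\nu$ are linearly independent, so $\nu$ takes finitely many values on a finite-dimensional space of sections.

The next lemma is a form of the existence of a basis compatible with two filtrations; compare \cite[Lemma 3.1]{AZ22}.

\begin{lem}\label{lem:basis}
Let $s_1,\dots,s_N$ be a basis of a space of sections of a line bundle on $X$, and let $E$ be a prime divisor over $X$. Then this space has a basis $t_1,\dots,t_N$ such that the vectors $\nu(t_j)$ are distinct and $\ord_E(t_j)\ge\ord_E(s_j)$ for all $j$.
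\end{lem}

\begin{proof}
Number the sections so that $\ord_E(s_1)\ge\dots\ge\ord_E(s_N)$. Choose $t_j$ in $s_j+\langle s_1,\dots,s_{j-1}\rangle$ with $\nu(t_j)$ lexicographically maximal. The $t_j$ form a basis, and $\ord_E(t_j)\ge\ord_E(s_j)$. If $\nu(t_i)=\nu(t_j)$ for some $i<j$, subtracting a multiple of $t_i$ from $t_j$ would increase $\nu(t_j)$, contrary to its maximality.
\end{proof}

\subsection{Multiplier ideals}

Let $D$ be an effective $\bQ$-divisor on a smooth variety $Y$. Its multiplier ideal is $\cJ(Y,D)=\pi_*\cO_{Y'}(K_{Y'/Y}-\lfloor\pi^*D\rfloor)$, where $\pi\colon Y'\to Y$ is any log resolution. On a curve it equals $\cO_Y(-\lfloor D\rfloor)$. Taking a resolution on which a given divisor $E$ appears, we see that
\begin{equation}\label{eq:multiplier}
\ord_E(g)>\ord_E(D)-A_Y(E)\qquad\text{for all }x\in C_Y(E)\text{ and }g\in\cJ(Y,D)_x.
\end{equation}
The local vanishing theorem \cite[Theorem 9.4.1]{Laz} says that $R^i\pi_*\cO_{Y'}(K_{Y'/Y}-\lfloor\pi^*D\rfloor)=0$ for $i>0$. It implies the restriction theorem of Esnault and Viehweg (see \cite[Theorem 9.5.1]{Laz}). We include the usual proof, for the form that we need.

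\begin{lem}\label{lem:restriction}
Let $Z$ be a smooth prime divisor on a smooth variety $Y$, and let $G$ be an effective $\bQ$-divisor with $Z\not\subseteq\Supp G$. For every rational number $0\le c<1$,
\[
\cJ(Z,G|_Z)\subseteq\cJ(Y,cZ+G)\cdot\cO_Z.
\]
\end{lem}

\begin{proof}
Let $\pi\colon Y'\to Y$ be a log resolution of $Z+G$, let $Z'$ be the strict transform of $Z$, and put $B=K_{Y'/Y}-\lfloor\pi^*G\rfloor-(\pi^*Z-Z')$. By adjunction, $B|_{Z'}=K_{Z'/Z}-\lfloor\pi^*G|_{Z'}\rfloor$. Local vanishing for $Z+G$ gives $R^1\pi_*\cO_{Y'}(B-Z')=0$, so $\pi_*\cO_{Y'}(B)$ surjects onto $\cJ(Z,G|_Z)$. As $c<1$, we have $B\le K_{Y'/Y}-\lfloor\pi^*(cZ+G)\rfloor$, and hence $\pi_*\cO_{Y'}(B)\subseteq\cJ(Y,cZ+G)$.
\end{proof}

\section{Adjunction along tangent flags}\label{sec:local}

Let $X$ be a smooth variety of dimension $n\ge2$, let $E$ be a prime divisor over $X$, and fix a point $x\in C_X(E)$. Then $\ord_E$ is nonnegative on $\cO_{X,x}$. Put
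\[
\mu=\min_{g\in\fm_x}\ord_E(g)\ge0,\qquad \fb=\{g\in\cO_{X,x}\mid\ord_E(g)>\mu\}.
\]

\begin{defn}
A \emph{tangent direction} of $E$ at $x$ is a nonzero vector $\tau\in T_xX$ such that $dg(\tau)=0$ for all $g\in\fb$.
\end{defn}

A tangent direction always exists. Indeed, $\fb$ is an ideal strictly contained in $\fm_x$, so by Nakayama's lemma its image in $\fm_x/\fm_x^2$ is a proper subspace, and any nonzero $\tau$ annihilating this subspace will do. If $\dim C_X(E)>0$, then $\mu=0$ and the tangent directions are just the nonzero Zariski tangent vectors of $C_X(E)$ at $x$.

\begin{prop}\label{prop:local}
Let $\Y$ be a flag ending at $x$ whose curve $C=Y_{n-1}$ is tangent to a tangent direction $\tau$ of $E$ at $x$. Then every effective $\bQ$-divisor $D$ on $X$ satisfies
\[
\ord_E(D)\le\|\nu(D)\|\cdot A_X(E).
\]
\end{prop}

\begin{proof}
Let $a=\nu(D)$. If $a=0$, then $x\notin\Supp D$ and $\ord_E(D)=0$. Otherwise we rescale $D$ so that $\|a\|=1$, and must show that $\ord_E(D)\le A_X(E)$.

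Shrink $X$ around $x$ so that there are coordinates $z_1,\dots,z_n$ with $Y_i=\{z_1=\dots=z_i=0\}$, and put
\[
\Gamma=D+\sum_{i=1}^{n-1}(1-a_i)\{z_i=0\}+(2-a_n)\{z_n=0\}.
\]
Then $\nu(\Gamma)=(1,\dots,1,2)$. Since $\|a\|=1$, the added coefficients are nonnegative, and their sum $n+1-|a|$ is at least $1$. Each $z_i$ has order at least $\mu$ along $E$, so
\begin{equation}\label{eq:lower}
\ord_E(\Gamma)\ge\ord_E(D)+\mu.
\end{equation}

Let $\Gamma_i$ be the divisors on $Y_i$ obtained from $\Gamma$ by \eqref{eq:recursion}, and fix a rational number $0<c<1$. For $1\le i\le n-1$, the coefficient of $Y_i$ in $c\Gamma_{i-1}$ is $c$. Applying Lemma \ref{lem:restriction} at each of these steps gives
\[
\cJ(C,c\Gamma_{n-1})\subseteq\cJ(X,c\Gamma)\cdot\cO_C.
\]
The coefficient of $x$ in $c\Gamma_{n-1}$ is $2c<2$, so the ideal on the left contains a uniformizer of $\cO_{C,x}$. Lift it to an element $g\in\cJ(X,c\Gamma)_x$. As $C$ is tangent to $\tau$, we have $dg(\tau)\ne0$. Therefore $g\notin\fb$, and \eqref{eq:multiplier} yields
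\[
c\cdot\ord_E(\Gamma)<A_X(E)+\ord_E(g)\le A_X(E)+\mu.
\]
Letting $c\to1$ and comparing with \eqref{eq:lower}, we obtain $\ord_E(D)\le A_X(E)$.
\end{proof}

\section{Application to hypersurfaces}\label{sec:hyp}

Throughout this section $X\subseteq\bP^{n+1}$ is a smooth hypersurface of dimension $n\ge2$ and degree $d\ge2$, and $H$ is the hyperplane class.

\subsection{Two flags and their polytopes}

The following flags are those of \cite[\S4.5]{AZ22}, with a tangent line in place of a secant line.

\begin{lem}\label{lem:flag}
Let $x\in X$ and $0\ne\tau\in T_xX$. There is a flag $\Y$ ending at $x$, with $Y_{n-1}$ tangent to $\tau$, such that $Y_i$ is a hyperplane section of $Y_{i-1}$ for $1\le i\le n-2$, and one of the following holds:
\begin{enumerate}
\item $Y_{n-1}$ is a hyperplane section of $Y_{n-2}$;
\item $Y_{n-1}$ is a line.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell\subseteq\bP^{n+1}$ be the line through $x$ in the direction $\tau$. Suppose that $Y$ is a smooth hypersurface of dimension $k\ge2$ in a linear space $\bP^{k+1}\supseteq\ell$. The hyperplanes of $\bP^{k+1}$ containing $\ell$ form a $\bP^{k-1}$. By Bertini's theorem, a general one meets $Y$ transversally away from $\ell$. Those tangent to $Y$ at some point of $\ell\cap Y$ form a set of dimension at most $\dim(\ell\cap Y)$. Hence a general hyperplane containing $\ell$ has smooth intersection with $Y$ if $k\ge3$, or if $k=2$ and $\ell\not\subseteq Y$. This intersection is a smooth hypersurface of positive dimension, so it is irreducible.

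Cutting $X$ repeatedly in this way, we reach a smooth surface $Y_{n-2}$. If $\ell\not\subseteq X$, we cut once more to get $Y_{n-1}$, which is tangent to $\tau$ because $X$ and all the hyperplanes are. If $\ell\subseteq X$, we take $Y_{n-1}=\ell$.
\end{proof}

For $a\in\bR^n$, write $\sigma(a)=a_1+\dots+a_{n-1}$. Consider the polytopes
\begin{align*}
\Delta_1&=\{a\in\bR^n_{\ge0}\mid a_n\le d(1-\sigma(a))\},\\
\Delta_2&=\{a\in\bR^n_{\ge0}\mid \sigma(a)\le1,\ \ a_n\le1-\sigma(a)+(d-1)a_{n-1}\}.
\end{align*}

\begin{lem}\label{lem:containment}
Let $\Y$ be a flag as in case $(k)$ of Lemma \ref{lem:flag}, where $k\in\{1,2\}$. Then $\nu(D)\in m\Delta_k$ for all $m\ge1$ and all $D\in|mH|$.
\end{lem}

\begin{proof}
Put $a=\nu(D)$, $S=Y_{n-2}$ and $C=Y_{n-1}$. In the notation of \eqref{eq:recursion}, the effective divisor $G=G_{n-1}$ on $S$ does not contain $C$, and
\[
G\sim(m-\sigma(a))H+a_{n-1}(H-C),\qquad a_n\le(G\cdot C).
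\]
In case (1) we have $C\sim H$, so $a_n\le d(m-\sigma(a))$.

In case (2), adjunction on the degree $d$ surface $S\subseteq\bP^3$ gives $(C^2)=2-d$. Thus
\[
(H-C)\cdot C=(H-C)\cdot H=d-1,\qquad (H-C)^2=0.
\]
The system $|H-C|$ is base point free, since linear forms generate the ideal of a line. It follows that
\[
0\le G\cdot(H-C)=(d-1)(m-\sigma(a)),\qquad a_n\le(G\cdot C)=m-\sigma(a)+(d-1)a_{n-1}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:barycenter}
Both $\Delta_1$ and $\Delta_2$ have volume $d/n!$. Their barycenters are
\[
b_1=\frac{1}{n+1}(1,\dots,1,d),\qquad b_2=\frac1{n+1}\left(1,\dots,1,\ 2-\frac1d,\ d-1+\frac1d\right).
\]
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis, and put $p_1=de_n$ and $p_2=e_{n-1}+(d-1)e_n$. The hyperplane $|a|=1$ cuts $\Delta_k$ into two simplices, with vertices $0,e_1,\dots,e_n$ and $p_k,e_1,\dots,e_n$. Since $|p_k|=d$, their volumes are $1/n!$ and $(d-1)/n!$. The barycenter of $\Delta_k$ is therefore
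\[
\frac1d\cdot\frac{e_1+\dots+e_n}{n+1}+\frac{d-1}{d}\cdot\frac{e_1+\dots+e_n+p_k}{n+1}=b_k.\qedhere
\]
\end{proof}

\subsection{The stability threshold}

\begin{thm}\label{thm:bound}
We have $\delta(H)\ge(n+1)/M$, where $M=\max\left\{\frac d2,\,2-\frac1d,\,\frac{n+d-1}{n}\right\}$.
\end{thm}

\begin{proof}
Let $N_m=h^0(X,mH)=\frac{d}{n!}m^n+O(m^{n-1})$. For $k=1,2$, put
\[
b_{k,m}=\frac{1}{mN_m}\sum_{a\in m\Delta_k\cap\bZ^n}a.
\]
By convergence of Riemann sums and Lemma \ref{lem:barycenter}, we have $b_{k,m}\to\frac{n!}{d}\int_{\Delta_k}a\,\mathrm{d}a=b_k$ as $m\to\infty$.

Let $D$ be the $m$-basis type divisor of $H$ given by a basis $s_1,\dots,s_{N_m}$, and let $E$ be any prime divisor over $X$. Choose a point $x\in C_X(E)$, a tangent direction $\tau$ of $E$ at $x$, and a flag as in Lemma \ref{lem:flag}, say in case $(k)$. Let $t_1,\dots,t_{N_m}$ be the basis given by Lemma \ref{lem:basis}, and let $D'$ be its basis type divisor. By Lemma \ref{lem:containment}, the $\nu(t_j)$ are distinct lattice points of $m\Delta_k\subseteq\bR^n_{\ge0}$. Hence $\nu(D')\le b_{k,m}$ in each coordinate, and Proposition \ref{prop:local} gives
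\[
\ord_E(D)\le\ord_E(D')\le\|b_{k,m}\|\cdot A_X(E).
\]
The vectors $b_{1,m}$ and $b_{2,m}$ do not depend on $D$ or $E$, so $\delta_m(H)\ge1/\max\{\|b_{1,m}\|,\|b_{2,m}\|\}$. In the limit,
\[
\delta(H)\ge\frac{1}{\max\{\|b_1\|,\|b_2\|\}}.
\]
Finally, $|b_1|=|b_2|=\frac{n+d-1}{n+1}$ and $d-1+\frac1d\le d$, so $\max\{\|b_1\|,\|b_2\|\}=\frac{M}{n+1}$.
\end{proof}

\subsection{Hypersurfaces of index two}

\begin{thm}\label{thm:index two}
Suppose that $d=n\ge3$. Then $\delta(X)\ge\frac65$ if $n=3$, and $\delta(X)\ge\frac{n+1}{n}$ if $n\ge4$. In particular, $X$ is uniformly K-stable.
\end{thm}

\begin{proof}
Here $-K_X\sim2H$ and $M=\max\{\frac n2,\,2-\frac1n\}$. Thus $M=\frac53$ for $n=3$, and $M=\frac n2$ for $n\ge4$. By Theorem \ref{thm:bound}, $\delta(X)=\frac12\delta(H)\ge\frac{n+1}{2M}$, which gives the stated bounds. Both are greater than one, so Theorem \ref{thm:criterion} applies.
\end{proof}

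\begin{rem}
In index one, Theorem \ref{thm:bound} gives $\delta(X)\ge\frac32$ for cubic surfaces and $\delta(X)\ge2$ for $n\ge3$. If $d\ge n$ and $X$ has a generalized Eckardt point, then $\delta(H)\le\frac{n(n+1)}{n+d-1}$ by \cite[\S4.4]{AZ22}. Theorem \ref{thm:bound} is therefore an equality for cubic surfaces, cubic threefolds and quartic threefolds with such a point. In particular, $\frac65$ is the smallest stability threshold of a smooth cubic threefold.
\end{rem}

\end{document}
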